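\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cK}{{\cal K}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\,\rm d}}
\newcommand{\head}[1]{\par\vspace{5pt}\noindent{\em #1}}

\begin{document}
\title{\large\bf Infinite cycles of interacting bosons in one and two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
S\"ut\H o conjectured that an attractive tail of the pair potential produces infinite permutation cycles in one and two dimensions. We prove this at low temperatures for stable potentials whose integral is zero. In every dimension there is then a finite critical density $\rho_c$, infinite cycles carry exactly the excess $\rho-\rho_c$, and the free energy is singular at $\rho_c$ and nowhere else. In one and two dimensions this happens without Bose-Einstein condensation. The same holds for stable finite-range potentials of zero integral. We also prove that a superstable gas in one dimension has no infinite cycles at any density or temperature. The conjectured transition is therefore absent for such potentials, including the example proposed with the conjecture.
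\end{abstract}

\section{Introduction}

Long permutation cycles have been associated with Bose-Einstein condensation (BEC) since Feynman's work on helium [F]. For the ideal gas the association is a theorem [S1, S2]. In $d\geq3$ dimensions the density held by finite cycles cannot exceed a critical value, the rest is found in infinite cycles, and the free energy is singular where these appear. For $d=1,2$ the ideal gas has no infinite cycles.

S\"ut\H o [S4] proposed that the same saturation governs bosons with a stable integrable pair potential $u$. His argument rests on unproved assumptions about the energy of a long cycle. It led to his Conjecture 2: if $u$ has an attractive tail lying between two powers $|x|^{-\eta}$ with $2<\eta<4$, then saturation, infinite cycles and a singularity of the free energy occur also for $d=1,2$.

The results known to us do not decide this question. Infinite cycles have been established in mean-field models [S2, DMP], in models of spatial permutations [BU], and recently in the interchange process for $d\geq3$ [Kl]. The preprint [S3] concerns repulsive potentials in $d\geq3$, and [O] proves BEC for dilute hard spheres in $d=3$. K\"onig [Ko] gives a variational formula for repulsive gases and leaves the occurrence of infinite cycles open. In one dimension, Biskup and Richthammer [BR] showed that Gibbs permutations of a fixed point set have only finite cycles when their flux is zero. In their model the jumps do not interact.

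Here we prove the whole saturation scenario, in every dimension and at low temperatures, when $\int u=0$ (Theorem 2). The density of infinite cycles is
\[
\rho_\infty=\max\{\rho-\rho_c,\,0\},\qquad 0<\rho_c<\infty,
\]
and the chemical potential sticks to the value $-u(0)/2$ above $\rho_c$. The tail may be any integrable attractive power law, or it may be absent. Conversely, $\rho_\infty=0$ for superstable potentials in one dimension (Theorem 1). Among the one-dimensional positive-type potentials of the conjecture, infinite cycles are thus possible if and only if $\int u=0$. The superstable case in two dimensions remains open.

The mechanism is the following. When $\int u=0$, a smooth droplet of high density has a negligible mean-field energy per particle. It still pays a zero-point energy, which grows at least like the square root of the density. A similar balance is known from quantum droplets in mixtures [Pt]. This cost makes large finite droplets rare, as in Fisher's droplet model [Fi]. Per particle, however, it tends to zero, so a macroscopic droplet can absorb any surplus.

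Section 2 shows that finite cycles have a bounded capacity. Section 3 contains the two theorems, and Section 4 some comments.

\section{The capacity of finite cycles}

We use units with $\hbar^2/m=1$ and put $\ell=\sqrt\beta$. Throughout the paper $u$ is even and continuous, $|u(x)|\leq C(1+|x|)^{-\eta}$ for some $\eta>d$, and $u$ is stable: $\sum_{i<j\leq n}u(x_i-x_j)\geq-Cn$. The particles live on the torus $\Lambda$ of side $L$ and volume $V$. For a function $h$ we write $h_L(x)=\sum_{z\in\Zz^d}h(x+Lz)$. The Hamiltonian is
\[
H=K+U,\qquad K=-\tfrac12\sum_i\Delta_i,\qquad U=\sum_{i<j}u_L(x_i-x_j),
\]
and $Q_{N,L}$ is the trace of $e^{-\beta H}$ over symmetric $N$-particle functions. The thermodynamic limit is $L\to\infty$, $N/V\to\rho>0$.

We recall the path integral representation [G]. Let $W^t_{xy}$ be the unnormalized Brownian bridge measure on $\Lambda$, and put
\[
\mu(\d\gamma)=\sum_{j\geq1}\frac1j\int_\Lambda\d x\,W^{j\beta}_{xx}(\d\gamma),\qquad \d\Gamma=\sum_{k\geq0}\frac{\mu^{\otimes k}}{k!}.
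\]
A loop of duration $j\beta$ is a cycle of $j$ particles, and its $j$ pieces of duration $\beta$ are its {\em legs}. A collection $\Gamma$ has $k(\Gamma)$ loops and $n(\Gamma)$ particles, with positions $X_t$ at time $t\in[0,\beta]$. Its {\em range} is the set of points visited by its loops. For a symmetric function $h(X)$ let $h[\Gamma]=\int_0^\beta h(X_t)\d t$. If $K_\Omega$ has Dirichlet conditions on an open set $\Omega\subset\Lambda$, the bosonic $n$-particle trace is
\be\label{FK}
{\rm Tr}_n\,e^{-\beta(K_\Omega+h)}=\int_{n(\Gamma)=n,\ {\rm range}\subset\Omega}e^{-h[\Gamma]}\d\Gamma .
\ee
Let $\rho^{N,L}_n$ be the canonical mean density of particles in $n$-cycles. Following [S4], the density of infinite cycles is
\[
\rho_\infty=\lim_{M\to\infty}\limsup_{L\to\infty}\sum_{n>M}\rho^{N,L}_n .
\]

We shall use an elementary bound for the ideal gas. For $\theta\geq1$,
\be\label{free}
\int_{n(\Gamma)=n,\ {\rm range}\subset\Omega}\theta^{k(\Gamma)}\d\Gamma\leq\exp\left\{C\theta\left(|\Omega|\ell^{-d}+\ln 2n\right)\right\}.
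\ee
To obtain it, insert the factor $e^{1-n(\Gamma)/n}$, drop the constraint on $n(\Gamma)$, and use that $W^t_{xx}$ has mass at most $2^d(t^{-d/2}+V^{-1})$.

For the rest of this section we make the following assumption.

\head{Hypothesis (H).} $u\not\equiv0$ and $\int u=0$. For some $R>0$, either $u(x)=0$ for all $|x|>R$, or there are $b,\eta_1>0$ with $u(x)\leq-b|x|^{-\eta_1}$ for all $|x|>R$.

\vspace{5pt}
Examples are given by
\be\label{example}
u=\left(\textstyle\int h\right)g-g*h,\qquad \hat u=\hat g\,\big(\hat h(0)-\hat h\big)\geq0 .
\ee
Here $g\geq0$ is a nonzero continuous function of positive type and compact support. For $h$ one can take $(1+|x|^2)^{-\eta/2}$ with any $\eta>d$, or the indicator of a centered ball.

Under (H) we always have $\hat u\geq0$. Indeed, stability applied to many independent points gives $\iint h(x)u(x-y)h(y)\geq0$ for every probability density $h$. Taking $h$ proportional to $1+\cos p\cdot x$ on a large cube yields $\hat u(0)+\hat u(p)/2\geq0$. Consequently
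\[
q(X)=\tfrac12\sum_{i,j}u_L(x_i-x_j)\geq0,
\]
where the sum includes $i=j$, and
\be\label{QZ}
Q_{N,L}=e^{\beta Nu_L(0)/2}Z_N,\qquad Z_N=\int_{n(\Gamma)=N}e^{-q[\Gamma]}\d\Gamma .
\ee
Our aim is to control $\sum_Nz^NZ_N$ up to and including $z=1$. In this section $\beta\geq1$, and $L$ is large depending on $\beta$. The constants $c,C>0$ do not depend on $\beta$, $L$ or the number of particles.

\subsection{The zero-point energy}

Fix a real even Schwartz function $\phi\not\equiv0$ whose Fourier transform has compact support in $\{\hat u>0\}$. Define
\[
D(X)=\int_\Lambda\Big(\sum_i\phi_L(x_i-y)\Big)^2\d y=\sum_{i,j}(\phi*\phi)_L(x_i-x_j).
\]
Comparison of Fourier coefficients gives $D\leq Cq$. Divide $\Lambda$ into equal cubic {\em cells} $B$ of side between $\ell$ and $2\ell$. Let $n_B$ be the number of particles in $B$, and let $\cR(X)=\sum_B\sqrt{n_B}$.

\head{Lemma 1.} There is $c_1>0$, depending only on $d$ and $\phi$, such that $K+D\geq c_1\cR$.

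\head{Proof.} Put $g(x)=(1+|x|^2)^{-d-1}$ and
\[
G(y)=\sum_ig_L(x_i-y),\qquad Y(y)=\sum_i\phi_L(x_i-y),\qquad a=(1+G)^{-1/2}.
\]
Then $D=\|Y\|_2^2$, and $\|\Delta Y\|_2\leq C\|Y\|_2$ because $\hat\phi$ has compact support. From $g(x+y)\geq cg(x)g(y)$ we get $G(x+y)\geq cg(y)G(x)$. Since $\sqrt g$ is integrable,
\be\label{sqrtG}
c\cR\leq\int_\Lambda\sqrt G=\sum_i\int_{\Rr^d}\frac{g(y)\d y}{\sqrt{G(x_i+y)}}\leq C\sum_iG(x_i)^{-1/2}.
\ee
The first inequality follows by cutting the cells into cubes of side between $1/2$ and $1$ and using the subadditivity of the square root.

For any smooth real vector field $F$ on $\Lambda^n$, expanding $\|\nabla\psi+F\psi\|^2\geq0$ gives $2K\geq{\rm div}F-|F|^2$. Choose
\[
F_i(X)=\int_\Lambda a(y)Y(y)\nabla\phi_L(x_i-y)\d y .
\]
By the Schwarz inequality and $|\nabla\phi|\leq Cg$, we have $|F|^2\leq C\int a^2Y^2G\leq CD$. Moreover,
\[
{\rm div}F=\sum_i\int a\,|\nabla\phi_L(x_i-y)|^2\d y+\int aY\Delta Y\d y+\int Y\sum_i\nabla_{x_i}a\cdot\nabla\phi_L(x_i-y)\d y .
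\]
In the first term restrict $y$ to $|y-x_i|\leq1$. There $a\geq cG(x_i)^{-1/2}$, because $G(x_i)\geq1$. The analytic function $\phi$ is not constant on the unit ball, so by (\ref{sqrtG}) this term is at least $c\int\sqrt G$ for large $L$. The second term is at least $-CD$. In the third we use $|\nabla g|\leq Cg$. For any $\epsilon>0$ its integrand is bounded in modulus by
\[
C|Y|\,G(1+G)^{-3/2}\leq C|Y|G^{1/4}\leq\epsilon\sqrt G+C\epsilon^{-1}Y^2 .
\]
For small $\epsilon$ we obtain $2K\geq c\int\sqrt G-CD$, and (\ref{sqrtG}) finishes the proof. $\blacksquare$

\subsection{The weight of a cluster}

Let $S(\Gamma)$ be the set of closed cells met by the range of $\Gamma$, and $|S|$ their number. The next lemma bounds the entropy of the trajectories by the same quantity $\cR$.

\head{Lemma 2.} For every $A>0$ there is $C_A$, depending only on $A$ and $d$, such that for any prescribed occupation numbers $(n_B)$ of $X_0$,
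\[
\int_{(n_B)}e^{A(|S(\Gamma)|+k(\Gamma))}\d\Gamma\leq\exp\Big\{C_A\sum_B\sqrt{n_B}\Big\}.
\]

\head{Proof.} By scaling we may take $\beta=1$. For a Brownian motion $b_t$, $0\leq t\leq1$, started at $0$, let $\xi$ be the number of its successive displacements by a unit distance. If $\tau$ is the exit time from the unit ball, then $\Pp(\xi\geq j)\leq e^s(\Ee e^{-s\tau})^j$ for every $s>0$. Thus $\xi$ has all exponential moments. Any translate of the path meets at most $C(1+\xi)$ cells. The bridge $x+b_t+t(y-x-b_1)$ meets at most $C(1+\xi+|b_1|+|y-x|)$ cells. Hence
\be\label{bridge}
\int W^1_{xy}(\d\omega)e^{A|S(\omega)|}\leq C_A\sum_{z\in\Zz^d}e^{-|x-y+Lz|^2/4}.
\ee

Let $r_B=r_0n_B^{1/(2d)}$ with $r_0\geq1$. To a leg $\omega$ starting in an occupied cell $B$ assign the weight
\[
h(\omega)=\exp\left\{-2n_B^{-1/2}+A|S(\omega)|\,{\bf 1}({\rm diam}\,\omega>r_B)\right\},
\]
and put $h=0$ for the other legs. Let $\cK(x,y)=\int W^1_{xy}(\d\omega)h(\omega)$. The diameter of a Brownian path has a Gaussian tail. By the Schwarz inequality we can therefore fix $r_0=r_0(A,d)$ so that
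\be\label{killing}
\int\cK(x,y)\d y\leq e^{-2/\sqrt{n_B}}\big(1+n_B^{-1/2}\big)\leq e^{-1/\sqrt{n_B}}\qquad(x\in B).
\ee
The legs from $B$ of diameter at most $r_B$ together meet at most $Cr_0^d\sqrt{n_B}$ cells. So $e^{A|S(\Gamma)|}\leq e^{C_A\sum\sqrt{n_B}}\prod_\omega h(\omega)$, where the product is over all legs. Dropping the constraint on the occupation numbers, we bound the integral in the lemma by
\[
\exp\Big\{C_A\sum_B\sqrt{n_B}+e^A\sum_{j\geq1}\frac1j\int\cK^j(x,x)\d x\Big\}.
\]
By (\ref{killing}), $\cK$ is the kernel of a Markov chain which survives each visit to an occupied cell $B$ with probability at most $e^{-1/\sqrt{n_B}}$. From any starting point, its expected number of visits to $B$ is at most $2\sqrt{n_B}$. With (\ref{bridge}) this gives
\[
\sum_{j\geq1}\int_B\cK^j(x,x)\d x\leq\int\d y\,\sup_{x\in B}\cK(x,y)\sum_{j\geq0}\cK^j(y,B)\leq C_A\sqrt{n_B}.\qquad\blacksquare
\]

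Two collections of loops are {\em separated} if the distance between their ranges exceeds $\ell$. A {\em cluster} is a nonempty collection that cannot be split into two nonempty separated parts. Every collection splits uniquely into mutually separated clusters. Let $v(\Gamma)$ be the least number of balls of radius $\ell$ that cover the range. It is subadditive and translation invariant, and $v\leq C|S|$.

\head{Lemma 3.} For all $\delta,A>0$ there is $c>0$ such that for large $\beta$
\[
\int_{\rm clusters}e^{-\delta D[\Gamma]+A(v+k+\sqrt n)}\d\Gamma\leq Ve^{-c\beta}.
\]

\head{Proof.} We may assume $\delta\leq1/4$. Put $\kappa=\delta c_1$. Call two cells neighbours if their distance is at most $\ell$. For a cluster, $S(\Gamma)$ is connected in this graph of bounded degree. There is $A_0=A_0(d)$ with $\sum_Se^{-A_0|S|}\leq V$, the sum being over nonempty connected sets.

Lemma 1 gives $K+2\delta D-2\kappa\cR\geq K/2$. Apply (\ref{FK}) with $\Omega$ the interior of the union of the cells of $S$. The min-max principle and (\ref{free}), at inverse temperature $\beta/2$, yield
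\[
\int_{S(\Gamma)=S,\ n(\Gamma)=n}e^{-2\delta D[\Gamma]+2\kappa\cR[\Gamma]}\d\Gamma\leq{\rm Tr}_n\,e^{-\beta K_\Omega/2}\leq e^{C(|S|+\sqrt n)}.
\]
Therefore, for a large enough $A_1=A_1(d)$,
\[
I_1=\int_{\rm clusters}e^{-2\delta D[\Gamma]+2\kappa\cR[\Gamma]-A_1(|S|+\sqrt n)}\d\Gamma\leq V.
\]
By the Schwarz inequality the integral in the lemma is at most $\sqrt{I_1I_2}$, where
\[
I_2=\int_{\rm clusters}e^{-2\kappa\cR[\Gamma]+A_2(|S|+k+\sqrt n)}\d\Gamma,\qquad A_2=A_2(A,d).
\]
Jensen's inequality gives $e^{-2\kappa\cR[\Gamma]}\leq\beta^{-1}\int_0^\beta e^{-2\kappa\beta\cR(X_t)}\d t$. The measure $\d\Gamma$ is invariant under a common shift of time along the loops, so we may replace $X_t$ by $X_0$. Also, $\sqrt n\leq\cR(X_0)$. Now fix $S$ and the occupation numbers of $X_0$, and apply Lemma 2 with the constant $A_2+A_0+1$:
\[
I_2\leq\sum_Se^{-(A_0+1)|S|}\sum_{(n_B)_{B\in S}\neq0}e^{-(2\kappa\beta-C)\sum_B\sqrt{n_B}}.
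\]
The inner sum is at most $e^{-\kappa\beta}\big(\sum_{n\geq0}e^{-(\kappa\beta-C)\sqrt n}\big)^{|S|}$, which is at most $e^{-\kappa\beta+|S|}$ for large $\beta$. Hence $I_2\leq Ve^{-\kappa\beta}$. $\blacksquare$

\subsection{The attraction between clusters}

From now on $\ell>2R+2$. Two separated collections then interact only through the tail, and
\[
J(\Gamma,\Gamma')=-\int_0^\beta\sum_{x\in X_t,\,x'\in X'_t}u_L(x-x')\d t\geq0 .
\]
This attraction can be as large as the energies of the clusters themselves. We control it through the potential $\Phi_t(y)=\sum_{x\in X_t}u_L(y-x)$. Since $0\leq\hat u\leq\|u\|_1$ and $\hat u(0)=0$,
\be\label{Phi}
\|\Phi_t\|_2^2\leq2\|u\|_1\,q(X_t),\qquad\int_\Lambda\Phi_t=0 .
\ee

\head{Lemma 4.} Let $\Gamma$ have clusters $\Gamma_1,\dots,\Gamma_j$, and let $\Omega$ be the closed $\ell$-neighbourhood of its range. Then
\[
\sum_iD[\Gamma_i]\leq C_2\,q[\Gamma],\qquad\int_0^\beta\d t\int_{\Lambda\setminus\Omega}|\Phi_t|\leq q[\Gamma]+C\beta\ell^dv(\Gamma).
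\]

\head{Proof.} Outside $\Omega$ we have $\Phi_t\leq0$. By (\ref{Phi}),
\[
\int_{\Lambda\setminus\Omega}|\Phi_t|=\int_\Omega\Phi_t\leq|\Omega|^{1/2}\|\Phi_t\|_2\leq q(X_t)+\tfrac12\|u\|_1|\Omega| .
\]
As $|\Omega|\leq C\ell^dv$, the second inequality follows.

If $u$ has finite range, the first inequality follows from $q[\Gamma]=\sum_iq[\Gamma_i]$ and $D\leq Cq$. Suppose that $u$ has a tail, and fix $t$. For $r\geq1$ let $P(r)$ be the number of ordered pairs $(x,x')$ of particles in different clusters with $|x-x'|\leq r$. For such a pair, the segment from $x$ to $x'$ contains a point $y$ at distance exactly $\ell/2$ from the range of the cluster of $x$. This point is at distance at least $\ell/2$ from every particle.

On the unit ball around $y$ all the terms of $\Phi_t$ are therefore negative. So $|\Phi_t|\geq b(4r)^{-\eta_1}n_{x,2r}$ on that ball, where $n_{x,2r}$ counts the particles within distance $2r$ of $x$. Thus
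\[
n_{x,2r}^2\leq Cr^{2\eta_1}\int_{|y'-x|\leq2r}\Phi_t(y')^2\d y' .
\]
Sum this over a maximal $r$-separated set of first members $x$. Every pair lies in one of the corresponding balls of radius $2r$, and these balls have bounded overlap. By (\ref{Phi}), $P(r)\leq Cr^{2\eta_1}q(X_t)$.

The difference between $D(X_t)$ and the sum of its values on the clusters is the sum of $(\phi*\phi)_L(x-x')$ over pairs in different clusters. Each term has modulus at most $C|x-x'|^{-2\eta_1-1}$. Summation over dyadic $r$ bounds the difference by $Cq(X_t)$, and $D\leq Cq$ completes the proof. $\blacksquare$

\vspace{5pt}
We have $q[\Gamma]=\sum_iq[\Gamma_i]-\sum_{i<i'}J(\Gamma_i,\Gamma_{i'})$. As in [FK], write $e^J=1+(e^J-1)$ for each pair and group the clusters into the connected components of the resulting graph. We call these groups {\em polymers}. The weight of a polymer $\Gamma$ is
\[
w(\Gamma)=e^{-q[\Gamma]}\,\Pi(\Gamma),
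\]
where $\Pi(\Gamma)$ is the probability that its clusters form a connected graph when each pair is joined independently with probability $1-e^{-J}$. The only interaction left between polymers is that they must be separated.

\head{Lemma 5.} For large $\beta$,
\be\label{polymer}
\int_{\Gamma\neq\emptyset}w(\Gamma)e^{2v+k+\sqrt n}\d\Gamma\leq\varepsilon V,\qquad\varepsilon=e^{-c\beta}.
\ee

\head{Proof.} Put $\delta=1/(2C_2)$ and define a translation invariant measure on clusters by
\[
{\sf m}(\d\Gamma)=e^{-\delta D[\Gamma]+3v+k+\sqrt n}\d\Gamma .
\]
By Lemma 3, $\int(v+n)\d{\sf m}\leq\varepsilon V$. By subadditivity and the first part of Lemma 4, the left side of (\ref{polymer}) is at most
\be\label{sumj}
\sum_{j\geq1}\frac1{j!}\int_{\rm separated}{\sf m}(\d\Gamma_1)\cdots{\sf m}(\d\Gamma_j)\,\Pi(\Gamma)\,e^{-q[\Gamma]/2-v(\Gamma)},\qquad\Gamma=\bigcup_i\Gamma_i .
\ee

Consider a Poisson process of intensity ${\sf m}$ with one added point $\Gamma_1$. Join two points with probability $1$ if they are not separated, and with probability $1-e^{-J}$ otherwise. We use the component formula for the random connection model, cf.\ [Pe], which follows from the Mecke equation. For a separated family, the probability that the component of $\Gamma_1$ is exactly $\{\Gamma_1,\dots,\Gamma_j\}$ is
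\[
\frac1{(j-1)!}\,{\sf m}(\d\Gamma_2)\cdots{\sf m}(\d\Gamma_j)\,\Pi(\Gamma)\,e^{-\nu(\Gamma)}.
\]
Here $\nu(\Gamma)$ is the mean number of Poisson points joined to at least one member of the family. So
\[
\nu(\Gamma)\leq\int{\sf m}(\d\Gamma')\left[{\bf 1}(\Gamma',\Gamma\mbox{ not separated})+{\bf 1}(\Gamma',\Gamma\mbox{ separated})J(\Gamma',\Gamma)\right].
\]
Average over the translations of $\Gamma'$. The first term averages to at most $C\ell^dv(\Gamma)v(\Gamma')/V$. The second averages to at most $n(\Gamma')V^{-1}\int\d t\int_{\Lambda\setminus\Omega}|\Phi_t|$. By the second part of Lemma 4, for large $\beta$,
\[
\nu(\Gamma)\leq\varepsilon\left(q[\Gamma]+C\beta\ell^dv(\Gamma)\right)\leq q[\Gamma]/2+v(\Gamma).
\]
The probabilities of the possible components add up to at most $1$. Hence (\ref{sumj}) is at most $\int{\sf m}(\d\Gamma_1)\leq\varepsilon V$. $\blacksquare$

\subsection{The pressure and the critical density}

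Fix $M$, let $n_{\leq M}(\Gamma)$ be the number of particles in cycles of length at most $M$, and put
\[
\Xi(z,t)=\int z^ne^{tn_{\leq M}-q[\Gamma]}\d\Gamma,\qquad|z|\leq1,\quad|t|\leq1/M .
\]
This is the partition function of a hard-core gas of polymers with activity $z^ne^{tn_{\leq M}}w$. Note that $|e^{tn_{\leq M}}|\leq e^k$.

We use the following case of [U, Theorem 1]. Let a hard-core gas have a complex activity measure $\lambda$. Suppose that a function $v\geq0$ satisfies $\int e^v\d|\lambda|<\infty$ and, for every $\Gamma$,
\[
\int_{\Gamma'\ {\rm incompatible\ with}\ \Gamma}e^{v(\Gamma')}\d|\lambda|(\Gamma')\leq v(\Gamma).
\]
Then the Mayer series converges to the logarithm of the partition function, and the sum of the integrals of the moduli of its terms is at most $\int e^v\d|\lambda|$.

For large $\beta$ the condition holds even for $\d\lambda=we^{k+\sqrt n}\d\Gamma$. Indeed, by translation invariance and (\ref{polymer}) its left side is at most $C\ell^d\varepsilon v(\Gamma)$. Collect the terms of the series by their total particle number. Since the square root is subadditive,
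\be\label{series}
V^{-1}\ln\Xi(z,t)=\sum_{n\geq1}b^L_n(t)z^n,\qquad\sum_{n\geq1}|b^L_n(t)|e^{\sqrt n}\leq\varepsilon .
\ee

Each $b^L_n(t)$ has a limit $b_n(t)$ as $L\to\infty$. It is an ordinary Mayer coefficient of the loop gas, a finite sum of connected-graph integrals over loops of total length $n$. Each integrand is bounded by a constant times a product, along a spanning tree, of pair energies formed with $|u|_L$. For fixed loop shapes these majorants converge in $L^1$ of the relative positions, and winding loops have vanishing weight. So dominated convergence applies.

We can now define
\[
p(z,t)=\sum_nb_n(t)z^n,\qquad r(z)=z\,\partial_zp(z,0),\qquad\rho_c=r(1).
\]
By (\ref{series}), $p(z,0)$ is analytic for $|z|<1$ and smooth on $[0,1]$, and $\rho_c\leq C\varepsilon$. The $z$-derivatives of $V^{-1}\ln\Xi$ converge to those of $p$. By Cauchy's formula, so does the $t$-derivative at $t=0$.

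For $0<z\leq1$ the intensity of polymers in the hard-core gas is at most $w\d\Gamma$. A cycle longer than $M$ lies in a polymer with more than $M$ particles. Therefore
\be\label{tail}
0\leq r(z)-\partial_tp(z,0)\leq\varepsilon\sup_{n>M}ne^{-\sqrt n}.
\ee

Finally, $r'(z)>0$ on $(0,1]$. To see this, choose at least $cV\ell^{-d}$ balls of diameter $\ell$ at mutual distances larger than $\ell$. Call a polymer small if it is a one-particle loop inside one of these balls. Conditionally on all the other polymers, the contents of the balls are independent. With probability at least $1-C\ell^d\varepsilon\geq1/2$, a given ball is farther than $\ell$ from those other polymers. It then holds one small polymer or none, and both probabilities stay positive as $L\to\infty$. Thus $zr'(z)=\lim V^{-1}{\rm Var}(n)>0$. In particular, $r$ is an increasing bijection of $[0,1]$ onto $[0,\rho_c]$, and $\rho_c>0$.

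\section{Infinite cycles}

In this section constants may also depend on $\beta$ and $\rho$.

\subsection{Infinite cycles excluded}

Here we do not assume (H). The potential is {\em superstable} if, for some $a>0$,
\[
\sum_{i<j\leq n}u(x_i-x_j)\geq a\,\#\{i<j:|x_i-x_j|\leq1\}-Cn .
\]
Let $n_I$ be the number of particles in an interval $I$ at time $0$. The symbols $\Pp$ and $\Ee$ now refer to the canonical measure on the $N$ labelled legs.

\head{Theorem 1.} Let $d=1$. For all $\rho,\beta>0$,
\be\label{collapse}
\rho_\infty\leq\lim_{m\to\infty}\limsup_{L\to\infty}\Ee\left[n_{[0,1]}{\bf 1}(n_{[0,1]}>m)\right].
\ee
If $u$ is superstable, then $\rho_\infty=0$.

\vspace{5pt}
As in [BR], we confine the cycles between points over which no particle jumps. We create such points by the exchange of paths of Karlin and McGregor [KM], which does not change the interaction energy.

\head{Proof.} {\em Moment bounds.} By periodic repetition of a configuration, stability and superstability pass to $u_L$ uniformly for large $L$. Keeping only the identity permutation and using Jensen's inequality gives $Q_{N,L}\geq e^{-CN}$.

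Let $o_i$ be the diameter of the $i$th leg, lifted to $\Rr$. For a bridge from $x$ to $y$ we have $o^2\leq2|x-y|^2+8\sup|b|^2$, where $b$ is the centered bridge. The probability that $\sup|b|>s$ is at most $2e^{-2s^2/\beta}$. Hence the weight $e^{o^2/(8\beta)}$ turns the heat kernel at time $\beta$ into at most $3\sqrt2$ times the heat kernel at time $2\beta$. With (\ref{free}) we get
\[
\Ee\exp\Big\{\sum_i\frac{o_i^2}{8\beta}+a\int_0^\beta\#\{i<j:|\omega_i(t)-\omega_j(t)|\leq1\}\d t\Big\}\leq e^{CN},
\]
where $a=0$ if $u$ is only stable. Jensen's inequality and invariance under space and time shifts give $\Ee o_1^2\leq C$. In the superstable case they also give $\Ee n_{[0,1]}^2\leq C$, so the right side of (\ref{collapse}) vanishes. It remains to prove (\ref{collapse}).

{\em Winding.} Let ${\cal W}\in\Zz$ be the sum of the displacements of the lifted legs, divided by $L$. Then $\Ee e^{{\rm i}\varphi{\cal W}}={\rm Tr}\,e^{-\beta H_\varphi}/Q_{N,L}$, where $H_\varphi$ is obtained by shifting every momentum by $\varphi/L$. The mean total momentum is zero, so the Peierls-Bogoliubov inequality bounds this ratio below by $e^{-\beta N\varphi^2/(2L^2)}$. Averaging over $\varphi\in[-\pi,\pi]$ shows that $\Pp({\cal W}=0)\to1$.

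{\em Cuts.} A leg {\em crosses} $x$ if one of its lifts has its endpoints on opposite sides of $x$. Call $x$ a {\em cut} if no leg crosses it. Fix an integer $s\geq1$. Call $x$ {\em good} if ${\cal W}=0$, every leg that meets $x$ has $o_i\leq s$, and $n_{[x-s,x+s]}\leq s^2$. By translation invariance and Markov's inequality,
\[
\Pp(x\mbox{ is not good})\leq\Pp({\cal W}\neq0)+\frac NL\Big(\Ee[o_1{\bf 1}(o_1>s)]+\frac2s\Big)\leq\frac Cs+o(1).
\]

At a good point the numbers of legs crossing to the right and to the left are equal, because their difference is ${\cal W}$. Every leg of the first kind meets every leg of the second kind at some time. Pair them by a fixed rule, and in each pair exchange the two trajectories after their first meeting. This makes $x$ a cut. It changes nothing outside $[x-s,x+s]$, and it keeps the initial positions.

For a fixed pairing of labels, the exchange is an involution on the set where the paired legs meet. By the strong Markov property it preserves the free measure summed over permutations. It also preserves the unordered positions at every time, and hence it preserves $\Pp$. An image configuration arises from at most $(s^2)!$ pairings.

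Let $x_i=2si$ for $1\leq i\leq j$, and let $E$ be the event that none of these points is a cut. For large $L$ the exchange at $x_i$ gives
\[
\Pp(E,\ x_i\mbox{ good})\leq(s^2)!\ \Pp(x_i\mbox{ is the only cut among }x_1,\dots,x_j).
\]
The events on the right are disjoint. Averaging over $i$ yields $\Pp(E)\leq(s^2)!/j+C/s+o(1)$. So for every $\epsilon>0$ there is $y$ such that, for large $L$, both $[-y,0]$ and $[1,y]$ contain a cut with probability at least $1-\epsilon$.

The particles between two cuts are permuted among themselves. On the last event, every cycle with a particle in $[0,1]$ therefore has length at most $n_{[-y,y]}$. Consequently
\[
\sum_{n>M}\rho^{N,L}_n\leq\Ee\left[n_{[0,1]}{\bf 1}(n_{[0,1]}>m)\right]+m\Big(\epsilon+\frac{2yN}{LM}\Big).
\]
Let $L\to\infty$, $M\to\infty$, $\epsilon\to0$ and $m\to\infty$, in this order. $\blacksquare$

\vspace{5pt}
A continuous integrable potential of positive type with $\int u>0$ is superstable [LPS]. The one-dimensional example of [S4] is the autocorrelation of a function equal to $v_1$ for $|y|<r$ and to $-v_2|y|^{-3}$ for $|y|>r$, with $v_1>11v_2/r^3$. Its integral is $(2rv_1-v_2/r^2)^2>0$. By Theorem 1, the transition conjectured for it does not take place.

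\subsection{Infinite cycles obtained}

\head{Theorem 2.} Let $d\geq1$ and assume (H). There is $\beta_0$ such that for every $\beta\geq\beta_0$ the following hold with a critical density $0<\rho_c(\beta)<\infty$.
\begin{enumerate}
\item[(i)] For every $\rho>0$ the limits $\rho_n=\lim\rho_n^{N,L}$ exist, and
\[
\sum_{n\geq1}\rho_n=\min\{\rho,\rho_c\},\qquad\rho_\infty=\max\{\rho-\rho_c,0\}.
\]
\item[(ii)] The free energy density $f=-\lim(\beta V)^{-1}\ln Q_{N,L}$ exists. It is continuously differentiable in $\rho$ and real analytic on $(0,\rho_c)$. The derivative $\partial^2f/\partial\rho^2$ has a positive finite limit as $\rho\uparrow\rho_c$, while $\partial f/\partial\rho=-u(0)/2$ for $\rho\geq\rho_c$.
\item[(iii)] For $d=1,2$ the density of particles of zero momentum tends to zero for every $\rho$.
\end{enumerate}

We first show that the surplus can be stored at a negligible cost.

\head{Lemma 6.} Assume (H) and let $\sigma,\delta>0$. There are integers $n=n(L)$ with $n/V\to\sigma$ such that for large $L$
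\[
\int_{n(\Gamma)=n,\ k(\Gamma)\leq\delta V}e^{-q[\Gamma]}\d\Gamma\geq e^{-\delta V}.
\]

\head{Proof.} We construct a trial state with parameters $s_0>0$, an integer $m$, and $0<\alpha<1$. Let $\Omega$ be a cube of side $\alpha L$. Let $\chi$ be its normalized one-particle Dirichlet ground state, whose energy $e_0$ tends to zero as $L\to\infty$. Put $j=\lfloor(\sigma V/m)^{1/d}\rfloor$ and $n=mj^d$.

The density $\chi^2$ is a product over the coordinates. Cutting each side into $j$ intervals of equal probability divides $\Omega$ into $j^d$ boxes of equal probability. Their mean diameter is at most $d\alpha L/j$. Take $n$ independent points of density $\chi^2$ and condition each box to contain exactly $m$ of them. The condition has probability
\[
\frac{n!}{(m!)^{n/m}(n/m)^n}\geq(e\sqrt m)^{-n/m}.
\]
So the conditioned law has relative entropy at most $(n/m)\ln(e\sqrt m)$.

Let each point move independently by the diffusion with generator $\chi^{-1}(\frac12\Delta+e_0)\chi$, which is reversible with respect to $\chi^2$. Let $g_s$ be the symmetric density of the $n$ points at time $s$, relative to the product measure. The relative entropy decreases at the rate $4{\cal E}(\sqrt{g_s})$, where ${\cal E}(h)=\frac12\int|\nabla h|^2\prod_i\chi(x_i)^2\d x_i$. Hence, for some $s\leq s_0$, the normalized bosonic function $\psi=\sqrt{g_s}\prod_i\chi(x_i)$ satisfies
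\be\label{kin}
\langle\psi,K_\Omega\psi\rangle=ne_0+{\cal E}(\sqrt{g_s})\leq n\Big(e_0+\frac{\ln(e\sqrt m)}{4ms_0}\Big).
\ee

Up to a relabelling, the points distributed by $\psi^2$ are independent, and their densities add up to $n\chi^2$. If $x_i'$ is an independent copy of $x_i$, then
\be\label{pot}
\langle\psi,q\psi\rangle=\frac{n^2}{2V}\sum_{z\in\Zz^d}\hat u\Big(\frac{2\pi z}L\Big)\Big|\widehat{\chi^2}\Big(\frac{2\pi z}L\Big)\Big|^2+\frac12\sum_i\Ee\left[u_L(0)-u_L(x_i-x_i')\right].
\ee
The numbers $|\widehat{\chi^2}(2\pi z/L)|^2$ are summable and independent of $L$. Since $\hat u(0)=0$, the first term is $o(V)$. The stationary diffusion has mean square displacement at most $d\,s$ in time $s$, so
\[
\frac1n\sum_i\Ee|x_i-x_i'|\leq\frac{d\alpha L}j+2\sqrt{d\,s_0}\ \longrightarrow\ d\alpha(m/\sigma)^{1/d}+2\sqrt{d\,s_0}.
\]
The functions $u_L$ are uniformly bounded and equicontinuous at $0$. Choose first $s_0$ small, then $m$ large, and then $\alpha$ small. For large $L$ the sum of (\ref{kin}) and (\ref{pot}) is then at most $\delta V/(2\beta)$, and
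\[
{\rm Tr}_n\,e^{-\beta(K_\Omega+q)}\geq e^{-\delta V/2}.
\]
By $q\geq0$ and (\ref{free}) with $\theta=e$, collections with more than $\delta V$ loops contribute at most $\exp\{-\delta V+C\alpha^dV+C\ln2n\}$ to this trace. For small $\alpha$ this is less than $e^{-3\delta V/4}$. Subtracting it proves the lemma. $\blacksquare$

\head{Proof of Theorem 2.} Take $\beta_0$ so large that Section 2 applies. Define $z\in(0,1]$ by $r(z)=\min\{\rho,\rho_c\}$. We claim that
\be\label{equiv}
V^{-1}\ln(z^NZ_N)\to p(z,0).
\ee
The upper bound follows from $z^NZ_N\leq\Xi(z,0)$.

For the lower bound take $0<z'<z$. By (\ref{series}), the grand-canonical variance of the particle number is $O(V)$. Chebyshev's inequality gives integers $N'$ with $N'/V\to r(z')$ and
\[
(z')^{N'}Z_{N'}\geq e^{Vp(z',0)-o(V)}.
\]
We add the missing particles by averaging over translations, as in [S4]. The interaction between $\Gamma$ and a uniformly shifted copy of $\Gamma'$ has mean zero, because $\int u=0$. By Jensen's inequality,
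\be\label{jensen}
\frac1V\int_\Lambda e^{-q[\Gamma\cup(\Gamma'+x)]}\d x\geq e^{-q[\Gamma]}e^{-q[\Gamma']}.
\ee

If $\rho>\rho_c$, let $\Gamma'$ range over the translation invariant set of Lemma 6, with $\sigma=\rho-\rho_c$ and $\delta<\rho$. A collection of at most $N$ loops has at most $(eN/(\delta V))^{\delta V}$ subcollections of at most $\delta V$ loops. Integration of (\ref{jensen}) therefore gives
\[
Z_{N'+n}\geq\Big(\frac{eN}{\delta V}\Big)^{-\delta V}e^{-\delta V}Z_{N'}.
\]
If $\rho\leq\rho_c$, put $n=0$. In both cases $(r(z)-r(z')+o(1))V$ particles are still missing. Applying (\ref{jensen}) to a one-particle loop $\Gamma'$ gives $Z_{i+1}\geq Z_1Z_i/(i+1)\geq cZ_i$ for $i<N$. Letting $L\to\infty$, then $\delta\to0$ and $z'\uparrow z$, proves (\ref{equiv}).

(i) For real $|t|\leq1/M$, the canonical mean of $e^{tn_{\leq M}}$ is at most $\Xi(z,t)/(z^NZ_N)$. By Jensen's inequality and (\ref{equiv}),
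\[
t\sum_{n\leq M}\rho^{N,L}_n\leq p(z,t)-p(z,0)+o(1).
\]
Divide by $t$, let $L\to\infty$, and let $t\to0$ from both sides. This shows that $\sum_{n\leq M}\rho_n^{N,L}\to\partial_tp(z,0)$ for every $M$, so each $\rho_n$ exists. By (\ref{tail}), $\sum_n\rho_n=r(z)=\min\{\rho,\rho_c\}$.

(ii) From (\ref{QZ}) and (\ref{equiv}),
\[
f=-\frac{u(0)}2\rho+\frac{\rho\ln z-p(z,0)}\beta,\qquad\frac{\partial f}{\partial\rho}=-\frac{u(0)}2+\frac{\ln z}\beta .
\]
For $\rho\geq\rho_c$ we have $z=1$. For $\rho<\rho_c$ the function $z=r^{-1}(\rho)$ is analytic, since $r'>0$, and $\partial^2f/\partial\rho^2=1/(\beta zr'(z))$. This tends to $1/(\beta r'(1))$, which is positive and finite.

(iii) This is Hohenberg's argument [H] in the canonical ensemble. Let $N_p$ be the mean occupation of the momentum $p$. For $p\neq0$, the Bogoliubov inequality with the operators $a_0^*a_p$ and $\sum_je^{{\rm i}p\cdot x_j}$ gives
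\[
(N_0-N_p)^2\leq\beta N^2|p|^2\big(N_p+\tfrac12\big).
\]
Suppose that $N_0\geq cN$ along a subsequence. All but at most $2/c$ momenta have $N_p\leq cN/2$, and hence $N_p\geq c^2/(4\beta|p|^2)-1/2$. For $d\leq2$ this makes $V^{-1}\sum_{|p|\leq1}N_p$ diverge, which contradicts $N/V\to\rho$. $\blacksquare$

\section{Concluding remarks}

For potentials of positive type in one dimension, the deciding quantity is $\int u$ rather than the range of the attraction. The potentials (\ref{example}) produce infinite cycles even when their range is finite. After adding $\epsilon g$, with any $\epsilon>0$, they are superstable and have no infinite cycles, although the tail is unchanged. By (\ref{collapse}), infinite cycles in one dimension require a positive fraction of the particles to sit at diverging local density.

Theorem 2 confirms, under (H), several features of the picture in [S4]. Finite cycles saturate, and the onset of infinite cycles coincides with a singularity. Since $\rho_c$ is exponentially small in $\beta$, the fraction of particles in infinite cycles tends to one as the temperature goes to zero. The singularity differs from the one predicted there for $d=3,4$ under the assumption of a strictly increasing chemical potential. Here the compressibility stays finite as $\rho\uparrow\rho_c$ and is infinite above $\rho_c$.

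We have not treated high temperatures when $\int u=0$, where our expansion does not apply. Nor have we decided whether a superstable gas in two dimensions can have infinite cycles. Theorem 2 shows that a proof of their absence would have to use more than stability, in contrast with Hohenberg's theorem for BEC.

\vspace{10pt}
\noindent{\Large\bf References}

\begin{enumerate}
\item[{[BR]}] M. Biskup and T. Richthammer, {\em Gibbs measures on permutations over one-dimensional discrete point sets.} Ann. Appl. Probab. {\bf 25}, 898-929 (2015).
\item[{[BU]}] V. Betz and D. Ueltschi, {\em Spatial random permutations and infinite cycles.} Commun. Math. Phys. {\bf 285}, 469-501 (2009).
\item[{[DMP]}] T. C. Dorlas, Ph. A. Martin and J. V. Pul\'e, {\em Long cycles in a perturbed mean field model of a boson gas.} J. Stat. Phys. {\bf 121}, 433-461 (2005).
\item[{[F]}] R. P. Feynman, {\em Atomic theory of the $\lambda$ transition in helium.} Phys. Rev. {\bf 91}, 1291-1301 (1953).
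\item[{[Fi]}] M. E. Fisher, {\em The theory of condensation and the critical point.} Physics {\bf 3}, 255-283 (1967).
\item[{[FK]}] C. M. Fortuin and P. W. Kasteleyn, {\em On the random-cluster model I.} Physica {\bf 57}, 536-564 (1972).
\item[{[G]}] J. Ginibre, {\em Some applications of functional integration in Statistical Mechanics.} In: {\em Statistical Mechanics and Quantum Field Theory}, eds. C. De Witt and R. Stora, Gordon and Breach (New York 1971).
\item[{[H]}] P. C. Hohenberg, {\em Existence of long-range order in one and two dimensions.} Phys. Rev. {\bf 158}, 383-386 (1967).
\item[{[Kl]}] A. Klippel, {\em Infinite cycles and the Poisson-Dirichlet law for random interchange.} arXiv:2612.42698.
\item[{[KM]}] S. Karlin and J. McGregor, {\em Coincidence probabilities.} Pacific J. Math. {\bf 9}, 1141-1164 (1959).
\item[{[Ko]}] W. K\"onig, {\em The free energy of the interacting Bose gas: a variational description with loops and interlacements.} arXiv:2604.14318.
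\item[{[LPS]}] J. T. Lewis, J. V. Pul\`e and P. de Smedt, {\em The superstability of pair-potentials of positive type.} J. Stat. Phys. {\bf 35}, 381-385 (1984).
\item[{[O]}] OpenAI, {\em Bose-Einstein condensation at positive temperature in the dilute hard-sphere gas.} Preprint (2026), github.com/openai/math.
\item[{[Pe]}] M. D. Penrose, {\em On a continuum percolation model.} Adv. Appl. Probab. {\bf 23}, 536-556 (1991).
\item[{[Pt]}] D. S. Petrov, {\em Quantum mechanical stabilization of a collapsing Bose-Bose mixture.} Phys. Rev. Lett. {\bf 115}, 155302 (2015).
\item[{[S1]}] A. S\"ut\H o, {\em Percolation transition in the Bose gas.} J. Phys. A {\bf 26}, 4689-4710 (1993).
\item[{[S2]}] A. S\"ut\H o, {\em Percolation transition in the Bose gas: II.} J. Phys. A {\bf 35}, 6995-7002 (2002).
\item[{[S3]}] A. S\"ut\H o, {\em Bose-Einstein condensation of interacting bosons: A two-step proof.} arXiv:2305.18959.
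\item[{[S4]}] A. S\"ut\H o, {\em Infinite cycles of interacting bosons.} arXiv:2409.19695.
\item[{[U]}] D. Ueltschi, {\em Cluster expansions and correlation functions.} Moscow Math. J. {\bf 4}, 511-522 (2004).
\end{enumerate}

\end{document}
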